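\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\D}{{\bf D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
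\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}

\numberwithin{equation}{section}
\begin{document}

\title{Stable derived equivalence and Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\CC$ and $\D(X)$ its bounded derived category of coherent sheaves.
Fourier-Mukai transforms give many identities between Hodge numbers.
In \cite{Y}, Yoshioka proved that they preserve suitable twisted stability.
He deduced that certain moduli spaces of sheaves on Enriques surfaces and on elliptic surfaces have the same Hodge numbers as moduli spaces of rank 1 sheaves.
The basic general problem of this kind is the following conjecture, which is attributed to Kontsevich (cf. \cite{P-S}):
\begin{itemize}
\item[$(\natural)$]
if $\D(X)\cong\D(Y)$, then $h^{p,q}(X)=h^{p,q}(Y)$ for all $p,q$.
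\end{itemize}
Orlov \cite{O:motive} conjectured moreover that $X$ and $Y$ have isomorphic rational Chow motives.

Hochschild homology determines the sums $\sum_{p-q=k}h^{p,q}$, and Abuaf \cite{A:1} obtained further invariants from signatures of hermitian forms on it.
Popa and Schnell \cite{P-S} proved $(\natural)$ for $h^{1,0}$, and hence for threefolds.
It is also known for holomorphic symplectic varieties (\cite{Ta}, \cite{A:2}).
For singular varieties, see \cite{Ko}.

In practice two derived categories are often related only after adding exceptional objects.
Let us say that $X$ and $Y$ are {\it stably derived equivalent}, if there is a smooth and proper dg category $\cD$ with two semiorthogonal decompositions
\begin{equation}\label{eq:stable}
\cD=\langle \D(X),E_1,\dots,E_m\rangle=\langle \D(Y),E'_1,\dots,E'_{m'}\rangle,
\end{equation}
where $E_i$ and $E_i'$ are exceptional objects.
For example, a smooth subvariety of codimension 2 in $\PP^n$ is stably derived equivalent to the blow-up of $\PP^n$ along it.
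So are a hyperelliptic curve and the associated intersection of two quadrics \cite{B-O}.
An exceptional object only contributes to the sum of the $h^{p,p}$.
In these examples, the numbers $h^{p,q}$, $p\ne q$, of the two varieties coincide once the centers of the Hodge diamonds are matched.
It is natural to ask whether this is always so, since a proof of $(\natural)$ by additive invariants and their pairings would apply to \eqref{eq:stable} as well.
We shall show that this stable form of Kontsevich's conjecture is false at every interior position off the diagonal.

\begin{thm}\label{thm:main}
Let $p,q$ be positive integers with $p\ne q$.
Then there are smooth connected projective rational varieties $X$ and $Y$ of the same dimension such that \eqref{eq:stable} holds with $m=m'$, and
\begin{equation}
h^{p,q}(X)=3,\qquad h^{p,q}(Y)=1.
\end{equation}
\end{thm}

Thus the orthogonal complements of two exceptional collections of the same length in one category can be the derived categories of varieties with $b_3=6$ and $b_3=2$.
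In particular, no invariant of categories which is unchanged by adding exceptional objects determines $h^{p,q}$, even if the dimension and the Euler number are given.
Orlov's conjecture has no stable form either.
We have no control over $m$, and $(\natural)$ itself, which is the case $m=0$, is not settled here.

In section \ref{sect:stable}, we shall give a general method to construct stable equivalences.
We call a functor an {\it isometry}, if its adjoint is an inverse in the Grothendieck groups of kernels modulo exterior products.
We call a category {\it negligible}, if the class of its diagonal is a sum of exterior products (Definition \ref{defn:isometry}).
We denote stable equivalence by $\sim$.

\begin{thm}\label{thm:general}
Let $\cA$ and $\cB$ be saturated dg categories.
\begin{enumerate}
\item
There is an isometry $\cB\to\cA$ if and only if $\cB\sim\cA\times\cN$ for a negligible category $\cN$.
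\item
Assume that these conditions hold.
If $\cU$ and $\cU'$ have full exceptional collections of the same length, then
\begin{equation}
(\cA\otimes\cU)\times(\cB\otimes\cU')\sim(\cB\otimes\cU)\times(\cA\otimes\cU').
\end{equation}
\end{enumerate}
\end{thm}

We are not able to compute $\cN$.
The point of (2) is that $\cN$ cancels, so that a condition on Grothendieck groups produces an actual equivalence of categories.
In section \ref{sect:lattice}, we shall use rational surfaces to find varieties with isometric Euler forms and different Betti numbers.
Theorem \ref{thm:main} is proved in section \ref{sect:hodge}.

The closest earlier work is due to Efimov \cite{E}.
He regarded the class of the diagonal as an analogue of Wall's finiteness obstruction, and embedded every negligible category in a category with a full exceptional collection.
For Theorem \ref{thm:general} (1), we need a relative version of his theorem, which is proved in the appendix (Proposition \ref{prop:quotient}).
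There we follow his idea of combining Thomason's theorem on dense subcategories with cell attachments, and we use the mapping torus trick of Mather \cite{M}.
The use of an extra exceptional object to obtain an unexpected decomposition goes back to Bondal and Kuznetsov (see \cite{Ku}).

\section{Preliminaries}\label{sect:pre}

{\it Notation.}

Unless otherwise stated, a variety is smooth and projective over $\CC$.
It may have several connected components of different dimensions.
$nX$ is the disjoint union of $n$ copies of $X$, and $K(X)$ is the Grothendieck group of $\D(X)$.

A {\it category} means a small pretriangulated dg category over $\CC$, which need not be idempotent complete.
We work in the $\infty$-category obtained by inverting quasi-equivalences (cf. \cite{To}).
Thus functors are quasi-functors, colimits are homotopy colimits, tensor products are derived, and $\Hom$ is the complex of morphisms.
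The product $\cA\times\cB$ is also the coproduct.
In a semiorthogonal decomposition $\langle\cA,\cB\rangle$, we have $\Hom(\cB,\cA)=0$.
A category is {\it saturated}, if it is smooth, proper and idempotent complete.
Tensor products of saturated categories are idempotent completed.
A saturated category is {\it exceptional}, if it has a full exceptional collection, and a variety $Q$ is exceptional, if $\D(Q)$ is.

\subsection{Hodge polynomials}

For a variety $X$ and an integer $k\geq1$, we set
\begin{equation}
e_k(X):=\sum_{b}h^{b+k,b}(X)u^b\in\ZZ[u].
\end{equation}
Let $X$ be the blow-up of a variety $V$ along a smooth subvariety $Z$ of pure codimension $c$. Then
\begin{equation}\label{eq:blowup}
e_k(X)=e_k(V)+(u+u^2+\dots+u^{c-1})e_k(Z).
\end{equation}
By \cite{O:blowup}, we also have
\begin{equation}\label{eq:orlov}
\D(X)=\langle \D(Z)_{c-1},\dots,\D(Z)_1,\D(V)\rangle,
\end{equation}
where $\D(Z)_j\cong\D(Z)$ consists of the pull-backs to the exceptional divisor $G$ twisted by ${\mathcal O}_G(jG)$.
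Products of exceptional varieties, projective bundles over them, and their blow-ups along exceptional subvarieties are exceptional.

If $Q$ is exceptional, then $e_k(Q)=0$ for all $k\geq 1$, by the additivity of Hochschild homology.
If moreover all connected components $Q_i$ of $Q$ have even dimension, then we set
\begin{equation}
P(Q):=\sum_i u^{-\dim Q_i/2}\sum_j b_{2j}(Q_i)u^j\in\ZZ[u,u^{-1}].
\end{equation}
$P$ is additive for disjoint unions and multiplicative for products.

\subsection{Fourier-Mukai kernels modulo exterior products}

Let $\cA$ and $\cB$ be saturated categories.
The category $\Fun(\cB,\cA)$ of functors is $\cB^{op}\otimes\cA$, {\it i.e.}, the category of perfect bimodules.
For varieties, it is the category of Fourier-Mukai kernels.
Every functor $\pi:\cB\to\cA$ has a left adjoint $\pi^L$ and a right adjoint $\pi^R$.
In particular, a saturated full subcategory is admissible, and mutations are defined.

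We call a functor of the form $\Hom(y,-)\otimes x$, $x\in\cA$, $y\in\cB$ {\it elementary}.
Its kernel is an exterior product.
We write $\varphi\equiv\psi$, if $[\varphi]-[\psi]\in K_0(\Fun(\cB,\cA))$ belongs to the subgroup generated by elementary functors.
The composition of an elementary functor with any functor is elementary.
Hence $\equiv$ is compatible with composition on both sides.

\begin{defn}\label{defn:isometry}
\begin{enumerate}
\item
$\pi:\cB\to\cA$ is an isometry, if $\pi\pi^R\equiv\id_{\cA}$ and $\pi^R\pi\equiv\id_{\cB}$.
\item
A saturated category $\cN$ is negligible, if $\id_{\cN}\equiv0$.
\end{enumerate}
\end{defn}

A composition of isometries is an isometry.
The identity functor of a category with a semiorthogonal decomposition is an iterated extension of the projection functors.
Hence exceptional categories are negligible.
For the same reason, if $\iota$ is the inclusion of an admissible subcategory with negligible complement, then $\iota$ and $\iota^L$ are isometries.

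\begin{lem}\label{lem:thomason}
Let $A\subset\cA$ and $B\subset\cB$ be sets of objects which generate $\cA$ and $\cB$ as thick subcategories.
Assume that the class of $\varphi\in\Fun(\cB,\cA)$ is an integral combination of the classes of $\Hom(y,-)\otimes x$, $x\in A$, $y\in B$.
Then $\varphi$ is a finite iterated extension of shifts of these functors.
\end{lem}

\begin{proof}
These functors generate a dense triangulated subcategory of $\Fun(\cB,\cA)$, that is, every object is a direct summand of an object of this subcategory.
By Thomason's theorem \cite[Thm. 2.1]{Th}, a dense triangulated subcategory contains every object whose class lies in the image of its Grothendieck group.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $Q$ and $Q'$ be exceptional varieties.
Assume that there is an isomorphism $g:K(Q')\to K(Q)$ preserving the Euler forms.
Then there is an isometry $\D(F\times Q')\to\D(F\times Q)$ for every variety $F$.
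\end{lem}

\begin{proof}
Since $Q$ and $Q'$ are exceptional, we have $K(Q'\times Q)=K(Q')\otimes K(Q)=\Hom_{\ZZ}(K(Q'),K(Q))$, and similarly for $Q\times Q$ and $Q'\times Q'$.
So $g$ is induced by a Fourier-Mukai functor $\pi$, and $\pi^R$ induces the adjoint $g^{-1}$ of $g$.
Hence the kernels of $\pi\pi^R$ and $\pi^R\pi$ have the same classes as the diagonals.
This remains true for $\id_{\D(F)}\otimes\pi$.
\end{proof}

\subsection{Gluing}\label{subsect:gluing}

For a functor $\varphi:\cB\to\cA$, let $\Gl(\varphi)=\langle\cA,\cB\rangle$ be the pretriangulated hull of the upper triangular dg category with
\begin{equation}
\Hom(a,b)=\Hom_{\cA}(a,\varphi b),\quad \Hom(b,a)=0,\qquad a\in\cA,\ b\in\cB.
\end{equation}
We use the following standard facts (see \cite{K-L}, \cite{O:gluing}).
\begin{itemize}
\item[(G1)]
If $\cA$ and $\cB$ are saturated, then so is $\Gl(\varphi)$.
Conversely, a saturated category $\langle\cA,\cB\rangle$ is equivalent to $\Gl(\varphi)$, where $\varphi$ represents the bimodule $\Hom(a,b)$.
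\item[(G2)]
A functor $\Gl(\varphi)\to\cX$ is the same as a pair of functors $\alpha:\cA\to\cX$, $\beta:\cB\to\cX$ together with a morphism $\alpha\varphi\to\beta$.
This morphism is the image of the canonical morphism $\varphi b\to b$.
\end{itemize}

\section{Stable equivalence of saturated categories}\label{sect:stable}

In this section, all categories are saturated.

\begin{defn}
$\cA$ and $\cB$ are stably equivalent, written $\cA\sim\cB$, if there is a category $\cD$ with decompositions $\cD=\langle\cA,\cE\rangle=\langle\cB,\cE'\rangle$, where $\cE$ and $\cE'$ are exceptional.
\end{defn}

The proof of Theorem \ref{thm:general} requires some elementary properties of this relation.

\subsection{Change of gluing}

\begin{lem}\label{lem:relation}
$\sim$ is an equivalence relation.
If $\cA\sim\cB$, then $\cA\times\cC\sim\cB\times\cC$ for every $\cC$, and $\cA\otimes\cU\sim\cB\otimes\cU$ for every exceptional $\cU$.
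\end{lem}

\begin{proof}
For the last two claims, we use $\cD\times\cC$ and $\cD\otimes\cU$.
It remains to show transitivity.
Assume that
\[
\cD_1=\langle\cA,\cE_1\rangle=\langle\cB,\cE_1'\rangle,\qquad
\cD_2=\langle\cB,\cE_2\rangle=\langle\cC,\cE_2'\rangle.
\]
By (G1), $\cD_2=\Gl(\psi)$ for a functor $\psi:\cE_2\to\cB$.
Let $\cD$ be the gluing along the composition $\cE_2\to\cB\subset\cD_1$.
Then $\cD=\langle\cA,\cE_1,\cE_2\rangle=\langle\cB,\cE_1',\cE_2\rangle$, and the subcategory generated by $\cB$ and $\cE_2$ is $\cD_2$.
Let $\cE_1''$ be the right mutation of $\cE_1'$ through $\cE_2$.
Then $\cD=\langle\cD_2,\cE_1''\rangle=\langle\cC,\cE_2',\cE_1''\rangle$.
\end{proof}

\begin{prop}\label{prop:untie}
If $\varphi:\cB\to\cA$ satisfies $\varphi\equiv0$, then $\Gl(\varphi)\sim\cA\times\cB$.
\end{prop}

\begin{proof}
We have $\cA\times\cB=\Gl(0)$.
By Lemma \ref{lem:thomason}, $\varphi$ is obtained from $0$ by finitely many steps of the form
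\begin{equation}
\psi\longmapsto\psi':=\Cone(\Hom(y,-)\otimes x\to\psi).
\end{equation}
So it is enough to prove that $\Gl(\psi)\sim\Gl(\psi')$.
Let $\Psi(a,b)$ be a dg bimodule representing $\Hom(a,\psi b)$.
By the Yoneda lemma, the above morphism is given by a cocycle $z\in\Psi(x,y)$.
We add an object $E$ to the upper triangular dg category of $\Psi$ by setting
\begin{equation}
\Hom(E,E)=\CC,\quad \Hom(a,E)=\Hom(a,x),\quad \Hom(E,b)=\Hom(y,b)
\end{equation}
and $\Hom(E,a)=\Hom(b,E)=0$.
The composition of $h\in\Hom(a,x)$ and $g\in\Hom(y,b)$ through $E$ is $gzh\in\Psi(a,b)$.
The pretriangulated hull is a saturated category $\cD=\langle\cA,E,\cB\rangle$.

Mutating $E$ to the right through $\cB$, we get $\cD=\langle\Gl(\psi),E'\rangle$ with an exceptional object $E'$.
On the other hand, mutating $\cB$ to the left through $E$, we get $\cD=\langle\cA,L_E\cB,E\rangle$, where $L_Eb=\Cone(\Hom(E,b)\otimes E\to b)$.
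As bimodules,
\begin{equation}
\Hom(a,L_Eb)=\Cone\bigl(\Hom(y,b)\otimes\Hom(a,x)\to\Psi(a,b)\bigr)\cong\Hom(a,\psi'b).
\end{equation}
Hence $\cD=\langle\Gl(\psi'),E\rangle$ by (G1).
\end{proof}

\begin{cor}\label{cor:untie}
Let $\cN$ be negligible.
\begin{enumerate}
\item
If $\cC=\langle\cA,\cN\rangle$, then $\cC\sim\cA\times\cN$.
\item
If $\cU$ has a full exceptional collection of length $n$, then $\cN\otimes\cU\sim\cN^{n}$.
\end{enumerate}
\end{cor}

\begin{proof}
Every functor $\varphi:\cN\to\cA$ satisfies $\varphi=\varphi\circ\id_{\cN}\equiv0$. This proves (1).
Since $\cN\otimes\cU$ has a semiorthogonal decomposition into $n$ copies of $\cN$, (2) follows from (1) by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

(1) If $\cB\sim\cA\times\cN$, then $\cA$ and $\cB$ are admissible subcategories of one category, both with negligible complements.
Hence there is an isometry $\cB\to\cA$.

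Conversely, let $\pi:\cB\to\cA$ be an isometry.
By Proposition \ref{prop:quotient}, $\pi$ extends to a functor $\rho:\cC\to\cA$, where $\cC=\langle\cB,\cE\rangle$, $\cE$ is exceptional and $\rho^R$ is fully faithful.
We set $\cN:=\ker\rho$. Then $\cC=\langle\rho^R\cA,\cN\rangle$.

We claim that $\cN$ is negligible.
Let $\iota:\cB\to\cC$ be the inclusion.
Since $\iota\iota^R\equiv\id_{\cC}$ and $\rho\iota=\pi$, we get
\begin{equation}
\rho^R\rho\equiv\iota\iota^R\rho^R\rho\,\iota\iota^R=\iota\pi^R\pi\iota^R\equiv\iota\iota^R\equiv\id_{\cC}.
\end{equation}
For the inclusion $j:\cN\to\cC$, there is an exact triangle $jj^R\to\id_{\cC}\to\rho^R\rho$.
Thus $jj^R\equiv0$, and $\id_{\cN}=j^R(jj^R)j\equiv0$.
Now Corollary \ref{cor:untie} (1) gives $\cB\sim\cC\sim\cA\times\cN$.

(2) Let $n$ be the common length.
By (1), Lemma \ref{lem:relation} and Corollary \ref{cor:untie} (2),
\begin{equation}
\cB\otimes\cU\sim(\cA\otimes\cU)\times\cN^n,\qquad
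\cB\otimes\cU'\sim(\cA\otimes\cU')\times\cN^n.
\end{equation}
Therefore both sides of the assertion are stably equivalent to $(\cA\otimes\cU)\times(\cA\otimes\cU')\times\cN^n$.
\qed

\section{Euler forms of rational surfaces}\label{sect:lattice}

The purpose of this section is the following result.

\begin{prop}\label{prop:W}
There are exceptional varieties $W$ and $W'$, whose components are rational and of even dimension at most $8$, with the following properties.
\begin{enumerate}
\item
$\D(F\times W)\sim\D(F\times W')$ for every variety $F$.
\item
$W$ has exactly three components of dimension $8$, and $W'$ has exactly one.
\item
$P(W)-P(W')=2u^{-4}(1-u^2)^4$.
\end{enumerate}
\end{prop}

By a {\it lattice}, we mean a free abelian group of finite rank with a unimodular bilinear form $\chi$, which need not be symmetric.
Direct sums of lattices are orthogonal on both sides.
The Serre operator $\kappa$ is defined by $\chi(x,y)=\chi(y,\kappa x)$.
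It makes a lattice into a $\ZZ[\kappa^{\pm1}]$-module.
If $Q$ is exceptional, then $K(Q)$ with the Euler form is a lattice.
Disjoint unions and products correspond to direct sums and tensor products.
We say that a lattice is {\it hyperbolic}, if its underlying module is the direct sum of two submodules on each of which $\chi$ vanishes.

\begin{lem}\label{lem:hyperbolic}
Let $H$ be a hyperbolic lattice.
If two lattices $L_1$ and $L_2$ are isomorphic as $\ZZ[\kappa^{\pm1}]$-modules, then $H\otimes L_1$ and $H\otimes L_2$ are isomorphic as lattices.
\end{lem}

\begin{proof}
Let $I$ and $I'$ be the two submodules of $H$.
The pairing $\chi(x,x')$, $x\in I$, $x'\in I'$ identifies $I'$ with the dual of $I$, and $\chi(x',x)=\chi(\kappa^{-1}x,x')$.
Thus a hyperbolic lattice is determined by the module $I$.
The lattice $H\otimes L_i$ is hyperbolic, with submodules $I\otimes L_i$ and $I'\otimes L_i$, and the lemma follows.
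\end{proof}

Let $S_d$ be a blow-up of $\PP^2$ at $9-d$ distinct points and $K$ its canonical class, so that $(K^2)=d$.
Let $o$ be the class of the structure sheaf and $\omega$ the class of a point.
We identify $c\in\NS(S_d)$ with the class of rank $0$, first Chern class $c$ and Euler characteristic $0$.
Then the group $K(S_d)$ is the direct sum of $\ZZ o$, $\NS(S_d)$ and $\ZZ\omega$.
By the Riemann-Roch theorem,
\begin{equation}\label{eq:euler}
\begin{gathered}
\chi(o,o)=\chi(o,\omega)=\chi(\omega,o)=1,\quad
\chi(o,c)=0,\quad \chi(c,o)=(c,K),\\
\chi(c,c')=-(c,c'),\quad \chi(c,\omega)=\chi(\omega,c)=\chi(\omega,\omega)=0.
\end{gathered}
\end{equation}
The operator $N:=\kappa-1$ is given by
\begin{equation}\label{eq:N}
No=K,\qquad Nc=(c,K)\omega,\qquad N\omega=0.
\end{equation}
By \eqref{eq:euler}, a unimodular sublattice of $\NS(S_d)$ which is orthogonal to $K$ gives a direct summand of the lattice $K(S_d)$.
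On this summand $\chi$ is symmetric and $N=0$.
We set $w:=u+2+u^{-1}$. Then $P(S_d)=w+8-d$.

On $S_0$, let $\sigma$ be the class of an exceptional curve and $f:=-K$.
Then $(\sigma^2)=-1$, $(\sigma,f)=1$ and $(f^2)=0$.
Hence
\begin{equation}\label{eq:S0}
K(S_0)=L\oplus\Gamma,\qquad L:=\ZZ o+\ZZ\sigma+\ZZ f+\ZZ\omega,
\end{equation}
where $\Gamma$ is symmetric and positive definite of rank $8$.

\begin{lem}\label{lem:LL}
$H:=L\oplus L$ is hyperbolic.
\end{lem}

\begin{proof}
We set $L_0:=\ZZ o+\ZZ\sigma$.
Since $No=-f$ and $N\sigma=-\omega$, the group $L$ is the direct sum of $L_0$ and $NL_0$, and $N^2=0$.
We set $\theta(x,y):=\chi(x,y)-\chi(y,x)$.
By the definition of $\kappa$, we have
\begin{equation}\label{eq:theta}
\chi(y,Nx)=\chi(Nx,y)=\theta(x,y),\qquad \chi(Nx,Ny)=0
\end{equation}
on $L$, and hence on $H$.
We note that $\theta(o,\sigma)=1$.
For $x=ao+b\sigma$, the number $\chi(x,x)=a^2-ab+b^2$ is even if and only if $x\in2L_0$.

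Let $M_1,M_2\subset H_0:=L_0\oplus L_0$ be the graphs of the automorphisms
\[
g_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
g_2=\begin{pmatrix}1&1\\1&0\end{pmatrix}
\]
of the group $L_0$.
Since $\det(g_2-g_1)=-1$, they are complementary in $H_0$.
Since $\det g_i=-1$, the form $\theta$ vanishes on $M_i$.
Thus $\chi$ is symmetric on $M_i$, and it is even by the above remark.
So we can write $\chi(x,y)=\beta_i(x,y)+\beta_i(y,x)$ with an integral bilinear form $\beta_i$ on $M_i$.
Since $\theta$ is unimodular on $H_0$, there is a homomorphism $\lambda_i:M_i\to H_0$ such that $\theta(\lambda_ix,y)=-\beta_i(x,y)$ for $x,y\in M_i$.
We set
\begin{equation}
I_i:=\{x+N\lambda_ix+Ny\mid x,y\in M_i\}.
\end{equation}
Then $NI_i\subset I_i$, and $\chi$ vanishes on $I_i$ by \eqref{eq:theta}.
The subgroups $I_1$ and $I_2$ are complementary, because their intersections with $NH_0$ and their images in $H/NH_0$ are.
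\end{proof}

\begin{lem}\label{lem:U}
We set $U_1:=2S_0\sqcup S_{-1}\sqcup\pt$ and $U_0:=S_{-1}\sqcup17\pt$.
Then $K(U_1)\cong K(U_0)\oplus H$ as lattices, and $P(U_1)-P(U_0)=2w$.
\end{lem}

\begin{proof}
Since $(K^2)=-1$ on $S_{-1}$, the sublattice $K^{\perp}\subset\NS(S_{-1})$ is unimodular.
It gives a symmetric direct summand $\Sigma$ of $K(S_{-1})$ of signature $(9,1)$.
The symmetric unimodular lattices $\Gamma^{\oplus2}\oplus\Sigma\oplus K(\pt)$ and $\Sigma\oplus K(\pt)^{\oplus17}$ are odd and of signature $(26,1)$.
Odd indefinite unimodular lattices are classified by their signature \cite[Ch. V]{Se}, so they are isomorphic.
By \eqref{eq:S0}, we get the first claim.
The second one is $2(w+8)-16=2w$.
\end{proof}

\begin{lem}\label{lem:AB}
We set $A:=(S_0\times S_0)\sqcup88\pt$ and $B:=16S_0\sqcup4S_2$.
Then $K(A)\cong K(B)$ as $\ZZ[\kappa^{\pm1}]$-modules, and $P(A)-P(B)=w(w-4)$.
\end{lem}

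\begin{proof}
Let $J$ be the module $\ZZ[N]/(N^2)$, and let $\ZZ$ be the trivial module.
By \eqref{eq:N} and \eqref{eq:S0}, $K(S_0)\cong J^{\oplus2}\oplus\ZZ^{\oplus8}$.

On $S_2$, let $-l$ be the class of one of the exceptional curves of $S_2\to\PP^2$.
Then $(l,K)=1$, and $K,l$ are part of a basis of $\NS(S_2)$.
By adding multiples of $l$, we can make the other six basis vectors orthogonal to $K$.
They span a trivial submodule, and
\[
No=K,\qquad NK=2\omega,\qquad Nl=\omega.
\]
On $J\otimes J=\ZZ[x,y]/(x^2,y^2)$, the operator $N$ is the multiplication by $x+y+xy$.
Sending $o,K,l,\omega$ to $1,\,x+y+xy,\,x,\,xy$, we see that $K(S_2)\cong(J\otimes J)\oplus\ZZ^{\oplus6}$.
Therefore both $K(A)$ and $K(B)$ are isomorphic to $(J\otimes J)^{\oplus4}\oplus J^{\oplus32}\oplus\ZZ^{\oplus152}$.
Finally
\[
P(A)-P(B)=(w+8)^2+88-16(w+8)-4(w+6)=w(w-4).\qedhere
\]
\end{proof}

{\it Proof of Proposition \ref{prop:W}.}
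We set
\begin{equation}
Q:=(U_1\times A)\sqcup(U_0\times B),\qquad Q':=(U_1\times B)\sqcup(U_0\times A).
\end{equation}
By Lemma \ref{lem:U}, the lattices $K(Q)$ and $K(Q')$ are the direct sums of $K(U_0\times(A\sqcup B))$ with $H\otimes K(A)$ and $H\otimes K(B)$ respectively.
They are isomorphic by Lemmas \ref{lem:hyperbolic}, \ref{lem:LL} and \ref{lem:AB}.
By Lemma \ref{lem:kernel}, there is an isometry $\D(F\times Q')\to\D(F\times Q)$.
We set
\begin{equation}
W:=(Q\times\PP^2)\sqcup3Q',\qquad W':=(Q'\times\PP^2)\sqcup3Q.
\end{equation}
Then (1) is Theorem \ref{thm:general} (2) for $\cU=\D(\PP^2)$ and $\cU'=\D(3\pt)$.
The components of dimension 8 are $S\times S_0\times S_0\times\PP^2$, where $S$ runs over the surfaces in $U_1$ for $W$, and over those in $U_0$ for $W'$.
This proves (2).
Since $P(\PP^2)-3=w-4$, we get $P(W)-P(W')=2w^2(w-4)^2$, which is (3).
\qed

\section{Hodge numbers of stably equivalent varieties}\label{sect:hodge}

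The varieties $F\times W$ and $F\times W'$ are neither connected nor equidimensional.
We shall correct both defects by blow-ups.

\subsection{Isotrivial pencils}

\begin{lem}\label{lem:pencil}
Let $k\geq1$.
For every $j\geq0$, there is a connected exceptional rational variety $T_j$ with a $\Gm$-action and a non-constant morphism $f_j:T_j\to\PP^1$, such that $f_j(\lambda x)=\lambda^{k+2}f_j(x)$ and $F_j:=f_j^{-1}(1)$ satisfies
\begin{equation}
\dim F_j=k+2j,\qquad e_k(F_j)=u^j,\qquad \D(F_j)\sim\D(F_0).
\end{equation}
\end{lem}

We note that the action map $F_j\times\Gm\to f_j^{-1}(\Gm)$ is a base change of $\lambda\mapsto\lambda^{k+2}$.
Hence it is \'{e}tale, and $F_j$ is smooth.

\begin{proof}
Let $x_0,\dots,x_k,y$ be coordinates of $\PP^{k+1}$, and let $\Gm$ act by scaling $y$.
We take general linear forms $l_1,\dots,l_{k+2}$ in $x_0,\dots,x_k$, and set $f_0:=y^{k+2}/(l_1\cdots l_{k+2})$.
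The blow-up of $(0:\dots:0:1)$ is a $\PP^1$-bundle over $\PP^k$.
On it, the divisor of $f_0$ is supported on an invariant simple normal crossing divisor, which consists of two sections and the inverse images of the hyperplanes $l_i=0$.
All closed strata, including the total space, are exceptional.

This property is preserved by blowing up a stratum, since every new stratum is a blow-up of an old stratum along old strata, or a projective bundle over an old stratum.
The base ideal of $f_0$ is monomial, so it becomes principal after finitely many blow-ups of strata.
Let $T_0$ be the resulting variety. The $\Gm$-action lifts to $T_0$.
Then $F_0$ is a resolution of the hypersurface $y^{k+2}=l_1\cdots l_{k+2}$.
This hypersurface has trivial dualizing sheaf.
Its singularities are locally toric and Gorenstein, hence canonical.
Therefore $e_k(F_0)=h^{k,0}(F_0)=1$.

Let $T_{j+1}$ be the blow-up of $T_j\times\PP^1\times\PP^1$ along $\{(x,f_j(x),0)\mid x\in T_j\}\cong T_j$, and let $f_{j+1}$ be the projection to the second factor.
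We let $\Gm$ act on the second factor with weight $k+2$ and trivially on the third one.
Then the center is invariant, and $T_{j+1}$ is exceptional and rational.
The center meets the fiber over $1$ transversely.
Hence $F_{j+1}$ is the blow-up of $T_j\times\PP^1$ along $F_j\times\{0\}$, which has codimension 2.
Now our claims follow from \eqref{eq:blowup} and \eqref{eq:orlov}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Hodge symmetry, we may assume that $k:=p-q>0$.

(I) We first make the dimensions equal.
We replace each component $C$ of $W$ by $F_j\times C$, where $j=q+3-\dim C/2\geq0$, and denote the resulting variety by $Z$.
In the same way, we get $Z'$ from $W'$.
Both have pure dimension $n:=p+q+6$, and
\begin{equation}\label{eq:eZ}
e_k(Z)=u^{q+3}P(W),\qquad e_k(Z')=u^{q+3}P(W').
\end{equation}
By Lemmas \ref{lem:relation}, \ref{lem:pencil} and Proposition \ref{prop:W},
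\begin{equation}\label{eq:ZZ}
\D(Z)\sim\D(F_0\times W)\sim\D(F_0\times W')\sim\D(Z').
\end{equation}
We may add copies of $\PP^n$ and $\PP^1\times\PP^{n-1}$ to $Z$ or $Z'$ without changing \eqref{eq:eZ} and \eqref{eq:ZZ}.
Their Euler numbers $n+1$ and $2n$ generate $\ZZ$ if $n$ is even, and $2\ZZ$ if $n$ is odd.
In the latter case, the Euler number of every $n$-dimensional variety is even.
So we may assume that $Z$ and $Z'$ have the same Euler number.

(II) We next construct $X$ and $Y$.
Let $Z_1,\dots,Z_r$ be the components of $Z\sqcup Z'$.
Each $Z_i$ is a divisor in a connected exceptional rational variety $V_i$.
Indeed we take $V_i=T_j\times C$ if $Z_i=F_j\times C$, and $V_i=Z_i\times\PP^1\supset Z_i\times\{1\}$ for the added components.
We choose points $v_i\in V_i\setminus Z_i$, and embed $Z_i$ in $V:=V_1\times\dots\times V_r$ as the product of $Z_i$ and the points $v_l$, $l\ne i$.
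These subvarieties are disjoint and have the same codimension $c\geq2$.
Let $X$ (resp. $Y$) be the blow-up of $V$ along $Z$ (resp. $Z'$).
They are connected rational varieties of the same dimension and the same Euler number.
By \eqref{eq:blowup} and \eqref{eq:eZ},
\begin{equation}\label{eq:eX}
e_k(X)=(1+u+\dots+u^{c-2})\,u^{q+4}P(W),
\end{equation}
and similarly for $Y$.
By Proposition \ref{prop:W} (2), the lowest terms of $P(W)$ and $P(W')$ are $3u^{-4}$ and $u^{-4}$.
Hence $h^{p,q}(X)=3$ and $h^{p,q}(Y)=1$.

(III) Finally we compare the derived categories.
Let $G$ be the exceptional divisor of the blow-up $\widetilde{{\mathbb A}}^c$ of ${\mathbb A}^c$ at the origin.
Let $\cU$ be the exceptional category generated by ${\mathcal O}_G(jG)$, $1\leq j\leq c-1$.

There is an \'{e}tale map $Z_i\times\Gm\to V_i$ which is the inclusion on $Z_i\times\{1\}$, and the inverse image of $Z_i$ is the product of $Z_i$ with a finite set.
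Let $B_i$ be a small Zariski open neighborhood of $b_i:=(1,(v_l)_{l\ne i})$ in $\Gm\times\prod_{l\ne i}V_l$.
Then we have \'{e}tale maps
\begin{equation}
V\longleftarrow Z_i\times B_i\longrightarrow Z_i\times{\mathbb A}^c,
\end{equation}
under which the inverse images of $Z\sqcup Z'$ and of $Z_i\times\{0\}$ are both $Z_i\times\{b_i\}$.
An \'{e}tale map which is an isomorphism over a closed subset induces an equivalence between the categories of perfect complexes supported on this subset \cite[Thm. 2.6.3]{T-T}.
We apply this to the exceptional divisors of the blow-ups.
It follows that the subcategory generated by $\D(Z_i)_{c-1},\dots,\D(Z_i)_1$ in \eqref{eq:orlov} can be computed on $Z_i\times\widetilde{{\mathbb A}}^c$, where it is $\D(Z_i)\otimes\cU$.
Thus
\begin{equation}
\D(X)=\langle\D(Z)\otimes\cU,\D(V)\rangle,\qquad
\D(Y)=\langle\D(Z')\otimes\cU,\D(V)\rangle.
\end{equation}
Since $V$ is exceptional, \eqref{eq:ZZ} and Lemma \ref{lem:relation} imply that $\D(X)\sim\D(Y)$.
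So we get \eqref{eq:stable}.
The Euler characteristic of Hochschild homology is additive, and for a variety it is the Euler number.
Therefore $m=m'$.
\qed

\begin{rem}
By \eqref{eq:eX} and Proposition \ref{prop:W} (3),
\begin{equation}
e_k(X)-e_k(Y)=2u^q(1+u+\dots+u^{c-2})(1-u^2)^4.
\end{equation}
This vanishes at $u=\pm1$.
Thus the sum and the alternating sum of the $h^{b+k,b}$ are the same for $X$ and $Y$.
\end{rem}

\begin{rem}
By Orlov \cite{O:gluing}, a gluing of admissible subcategories of varieties is again of this kind.
Hence the category $\cD$ in Theorem \ref{thm:main} is an admissible subcategory of the derived category of a variety.
\end{rem}

{\bf Problem.}
Is every negligible category stably equivalent to $0$?
By Theorem \ref{thm:general}, this holds if and only if saturated categories related by an isometry are always stably equivalent.

\section{Appendix}

The aim of this appendix is the following statement, which is due to Efimov \cite{E} if $\cB=0$.
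We only use the results of section \ref{sect:pre}.

\begin{prop}\label{prop:quotient}
Let $\pi:\cB\to\cA$ be a functor between saturated categories such that $\pi\pi^R\equiv\id_{\cA}$.
Then there are a saturated category $\cC=\langle\cB,\cE\rangle$ with exceptional $\cE$ and a functor $\rho:\cC\to\cA$, such that $\rho_{|\cB}\cong\pi$ and $\rho^R$ is fully faithful.
\end{prop}

\subsection{Quotients of exceptional categories}

From now on, categories need not be saturated or idempotent complete.
By a {\it quotient functor}, we mean a Verdier-Drinfeld quotient $\cC\to\cC/{\mathcal K}$ without idempotent completion.
Functors from $\cC/{\mathcal K}$ are the same as functors from $\cC$ which vanish on ${\mathcal K}$ \cite{D}.
A composition of quotient functors is a quotient functor.

\begin{defn}
A category $\cS$ is an {\it exceptional quotient}, if there is a quotient functor $\cE\to\cS$ from an exceptional category $\cE$.
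\end{defn}

\begin{lem}\label{lem:lift}
Let $\gamma:\cC\to\cS$ be a quotient functor and $\cE$ an exceptional category.
Then every functor $\cE\to\cS$ lifts to $\cC$ up to isomorphism.
\end{lem}

\begin{proof}
We use induction on the length of $\cE=\langle\cE',E\rangle$.
Let $x\in\cE'$ represent the restriction of $\Hom(-,E)$ to $\cE'$.
By (G1) and (G2), our functor is given by a functor $\alpha:\cE'\to\cS$ and a morphism $\alpha(x)\to s$ in $\cS$.
Let $\widetilde{\alpha}$ be a lift of $\alpha$.
By the calculus of fractions, $\gamma\widetilde{\alpha}(x)\to s$ is the image of a morphism $\widetilde{\alpha}(x)\to\widetilde{s}$ of $\cC$ followed by an isomorphism $\gamma(\widetilde{s})\cong s$.
By (G2), this morphism defines the required lift.
\end{proof}

\begin{lem}\label{lem:pushout}
Let $\cS$ be the pushout of a diagram $\cS_1\leftarrow\cS_0\to\cS_2$.
Let $\gamma_i:\cC_i\to\cS_i$, $i=0,1,2$ be quotient functors, where $\cC_1$ and $\cC_2$ are saturated and $\cC_0$ is exceptional.
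Then there is a quotient functor $\langle\cC_1,\cC_2,\cC_0\rangle\to\cS$ from a saturated category, whose restriction to $\cC_1$ is induced by $\gamma_1$.
In particular, a pushout of exceptional quotients is an exceptional quotient.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}, the functor $\cC_0\to\cS_0\to\cS_i$ lifts to $\varphi_i:\cC_0\to\cC_i$ for $i=1,2$.
Let $\cC$ be the gluing along $(\varphi_1,\varphi_2):\cC_0\to\cC_1\times\cC_2$.
Let ${\mathcal K}\subset\cC$ be generated by $\ker\gamma_1$, $\ker\gamma_2$ and the cones of the canonical morphisms $\varphi_ix\to x$, where $x\in\cC_0$ and $i=1,2$.

By (G2), a functor $\cC/{\mathcal K}\to\cX$ consists of functors $\alpha_i:\cS_i\to\cX$, $i=1,2$, a functor $\beta:\cC_0\to\cX$, and isomorphisms $\alpha_i\gamma_i\varphi_i\cong\beta$.
In this situation $\beta$ vanishes on $\ker\gamma_0$, so it is a functor from $\cS_0$.
Hence $\cC/{\mathcal K}$ has the universal property of $\cS$.
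\end{proof}

Let $z$ be a closed morphism in a category $\cS$.
To {\it attach a cell} along $z$ means to adjoin freely a morphism whose differential is $z$.
This is a pushout along the functor from the derived category of the quiver $\bullet\to\bullet$ to $\D(\pt)\times\D(\pt)$ which sends the arrow to zero.
By Lemma \ref{lem:pushout}, the class of exceptional quotients is closed under attaching a cell.
It is also closed under products.
Hence it contains the pretriangulated hull of every finite cell dg category, that is, of every dg category obtained from finitely many objects by attaching finitely many cells.

For a bimodule $M$ over a category $\cS$, let $\cS\langle M\rangle$ be the pretriangulated hull of the derived tensor category of $M$.
A functor $\cS\langle M\rangle\to\cX$ is a functor $\alpha:\cS\to\cX$ together with a morphism of bimodules $M\to\Hom(\alpha-,\alpha-)$.
For the diagonal bimodule $\Delta$, we write $\cS[t]:=\cS\langle\Delta\rangle$.
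It classifies functors $\alpha$ with an endomorphism $t$.
Inverting $t$, we get a quotient $\cS[t^{\pm1}]$, which classifies functors with an automorphism.

\begin{lem}\label{lem:mather}
Let $\cA$ be a saturated category and $\cA_0\subset\cA$ a dense triangulated subcategory generated by finitely many objects.
Then $\cA_0[t^{\pm1}]$ is an exceptional quotient.
\end{lem}

\begin{proof}
Every dg category is quasi-equivalent to a filtered colimit of finite cell dg categories (cf. \cite[sect. 2]{T-V}).
Hence $\cA_0$ is a filtered colimit of exceptional quotients $\cS_{\lambda}$, and $\cA$ is the colimit of their idempotent completions $\overline{\cS}_{\lambda}$.
Since $\cA$ is saturated, $\Fun(\cA,-)=\cA^{op}\otimes-$ commutes with filtered colimits of idempotent complete categories \cite[sect. 2]{T-V}.
So $\id_{\cA}$ factors through a functor $s:\cA\to\overline{\cS}_{\lambda}$.
Each generator $x$ of $\cA_0$ comes from an object of some $\cS_{\mu}$, and this object becomes isomorphic to $s(x)$ at a finite stage.
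Thus, increasing $\lambda$, we get functors
\begin{equation}
s:\cA_0\to\cS_{\lambda},\qquad r:\cS_{\lambda}\to\cA_0,\qquad rs\cong\id.
\end{equation}

For an endofunctor $g$ of a category $\cS$, let $T(g)$ be the mapping torus, {\it i.e.}, the pushout of the two functors $(\id,\id),(\id,g):\cS\times\cS\to\cS$.
It classifies functors $\alpha$ from $\cS$ with an isomorphism $\alpha\cong\alpha g$.
Both $T(rs)$ and $T(sr)$ classify pairs of functors $\alpha$ from $\cA_0$ and $\beta$ from $\cS_{\lambda}$ with isomorphisms $\alpha\cong\beta s$ and $\beta\cong\alpha r$.
Therefore
\begin{equation}
\cA_0[t^{\pm1}]\cong T(rs)\cong T(sr).
\end{equation}
The last category is an exceptional quotient by Lemma \ref{lem:pushout}.
\end{proof}

\subsection{Construction of the functor $\rho$}

Let $b$ generate $\cB$ as a thick subcategory, and let $\cB_0$ be the triangulated subcategory generated by $b$.
By assumption, $[\pi\pi^R]-[\id_{\cA}]$ is an integral combination of finitely many functors $\Hom(y_i,-)\otimes x_i$.
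We choose a finite set of objects which contains $\pi(b)$ and all $x_i$, $y_i$, and which generates $\cA$ as a thick subcategory.
Let $\cA_0$ be the triangulated subcategory generated by this set.
Then $\pi(\cB_0)\subset\cA_0$. We form the pushout
\begin{equation}
\cS:=\cA_0\sqcup_{\cB_0}\cB_0[t^{\pm1}].
\end{equation}

\begin{lem}\label{lem:S}
$\cS$ is an exceptional quotient.
\end{lem}

\begin{proof}
Let $M:=\cA_0\otimes_{\cB_0}\cA_0$ be the $\cA_0$-bimodule induced by the diagonal bimodule of $\cB_0$.
Then $M(a,a')=\Hom(a,\pi\pi^Ra')$, so $M$ is the kernel of $\pi\pi^R$.
For a functor $\alpha:\cA_0\to\cX$, an endomorphism of $\alpha\pi:\cB_0\to\cX$ is the same as a morphism $M\to\Hom(\alpha-,\alpha-)$.
Hence $\cA_0\sqcup_{\cB_0}\cB_0[t]=\cA_0\langle M\rangle$.
Since $\cS$ is a quotient of this category, it suffices to treat $\cA_0\langle M\rangle$.

We consider the zero morphism $\Delta\to M$.
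Its cone has the class $[\pi\pi^R]-[\id_{\cA}]$.
By Lemma \ref{lem:thomason} and the octahedral axiom, it factors as
\begin{equation}
\Delta=M_0\to M_1\to\dots\to M_l=M,
\end{equation}
where $M_{j+1}$ is the cone of a morphism to $M_j$ from a shift of a free bimodule $\Hom(-,x)\otimes\Hom(y,-)$, $x,y\in\cA_0$.
Such a morphism is a cocycle of $M_j(x,y)$, and $\cA_0\langle M_{j+1}\rangle$ is obtained from $\cA_0\langle M_j\rangle$ by attaching a cell along it.
Thus $\cA_0\langle M\rangle$ is obtained from $\cA_0[t]$ by attaching $l$ cells.

Since $\Delta\to M$ is zero, the image of $t$ in $\cA_0\langle M\rangle$ is zero.
So inverting $1+t$ does not change $\cA_0\langle M\rangle$.
By the universal properties, inverting $1+t$ commutes with attaching cells.
Hence $\cA_0\langle M\rangle$ is also obtained from $\cA_0[t][(1+t)^{-1}]\cong\cA_0[t^{\pm1}]$ by attaching $l$ cells.
Now the lemma follows from Lemma \ref{lem:mather}.
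\end{proof}

{\it Proof of Proposition \ref{prop:quotient}.}
The inclusion $\cB_0\to\cB$ and its identity automorphism define a functor $\cB_0[t^{\pm1}]\to\cB$.
By pasting pushouts, we get
\begin{equation}\label{eq:paste}
\cB\sqcup_{\cB_0[t^{\pm1}]}\cS=\cB\sqcup_{\cB_0}\cA_0.
\end{equation}
Since $\cB_0\subset\cB$ and $\cA_0\subset\cA$ are dense, the idempotent completion of the right hand side is $\cA$, and the induced functor $\cB\to\cA$ is $\pi$.

By Lemmas \ref{lem:mather} and \ref{lem:S}, $\cB_0[t^{\pm1}]$ and $\cS$ are exceptional quotients.
We apply Lemma \ref{lem:pushout} to the left hand side of \eqref{eq:paste} with $\gamma_1=\id_{\cB}$.
We obtain a saturated category $\cC=\langle\cB,\cE\rangle$ with exceptional $\cE$, and a functor $\rho:\cC\to\cA$ extending $\pi$, which is a quotient functor up to idempotent completion.
The right adjoint of such a functor on the derived categories of all modules is fully faithful.
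Since $\cC$ and $\cA$ are saturated, it restricts to $\rho^R:\cA\to\cC$.
\qed

\end{document}
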